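\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\1{\mathbf 1}
\def\Ai{\mathrm{Ai}}
\def\Id{\mathrm{Id}}
\def\T{\mathrm T}
\def\OO{\mathcal O}
\def\e{\mathrm e}
\def\sS{\mathsf S}
\def\sH{\mathsf H}
\def\va{\mathsf a}
\def\vb{\mathsf b}
\def\wh{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{res}

\title{The factorization of the Pearcey gap probability into two Tracy--Widom
laws: exact range, optimal error and a uniform formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

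\begin{document}
\maketitle

\begin{abstract}
Bertola and Cafasso proved that, for large time $\tau$, the Pearcey gap
probability is a product of two Tracy--Widom distributions up to a relative
error $\OO(\tau^{-1/6})$, provided the two arguments are bounded below. We give
a necessary and sufficient condition for this factorization among all intervals
containing the origin. We show that the true error in their regime has order
$\tau^{-4/3}$, and we compute its coefficient. The condition follows from a
closed formula which stays accurate far into the large deviation regime. We
also extend the factorization to arbitrary Borel sets, in a window of optimal
size.
\end{abstract}

\tableofcontents

\section{Introduction and description of results}

Near a soft edge, the eigenvalues of a large Hermitian random matrix form the
determinantal process with the Airy kernel
\[
K_\Ai(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}.
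\]
Write $F(I)=\det(\Id-K_\Ai\chi_I)$ for the probability that a set $I$ is empty.
Tracy and Widom \cite{TW1} showed that
\[
F_2(s):=F([s,\infty))=\exp\Big(-\int_s^\infty(x-s)q(x)^2dx\Big),
\]
with $q$ the Hastings--McLeod solution of the Painlev\'e II equation. Where two
edges meet, one finds instead the Pearcey process \cite{BH,TW2,BK}, with kernel
\begin{equation}\label{KP}
K_P(x,y)=\frac1{(2\pi i)^2}\int_{\gamma_L\cup\gamma_R}\!d\mu\int_{i\R}d\lambda\,
\frac{\e^{\Theta_x(\mu)-\Theta_y(\lambda)}}{\lambda-\mu},\qquad
\Theta_x(\mu)=\frac{\mu^4}4-\frac\tau2\mu^2-x\mu .
\end{equation}
Here $\gamma_R$ runs in the right half-plane from $\e^{i\pi/4}\infty$ to
$\e^{-i\pi/4}\infty$, and $\gamma_L=-\gamma_R$. We put
$P(I)=\det(\Id-K_P\chi_I)$ and $P=P(a,b)=P([a,b])$.

For large $\tau$ the process has a gap with edges at $\pm2(\tau/3)^{3/2}$. Set
\begin{equation}\label{rhosigma}
a=-2(\tau/3)^{3/2}+(3\tau)^{1/6}\rho,\qquad b=2(\tau/3)^{3/2}-(3\tau)^{1/6}\sigma,
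\qquad\varepsilon=(3\tau)^{-4/3}.
\end{equation}
The main theorem of Bertola and Cafasso \cite[Thm.~5.1]{BC} says that
\begin{equation}\label{BCthm}
P(a,b)=F_2(\rho)F_2(\sigma)\big(1+\OO(\tau^{-1/6})\big)
\end{equation}
when $\rho,\sigma$ are bounded below and $-a,b\ge c\tau^{3/2}$. Their Theorem~5.2
is the analogue for finite unions of intervals. For bounded intervals at
\emph{one} edge, Adler, Cafasso and van Moerbeke \cite{ACvM} obtained the rate
$\OO(\tau^{-4/3})$. A kernel interpolating between the Pearcey and Airy kernels
is studied in \cite{NV}. In the opposite regime, with $\tau$ bounded and
$b=-a\to\infty$, Dai, Xu and Zhang \cite{DXZ} found the asymptotics of $P$ up to
a constant factor. We know of no published result connecting the two regimes.

We prove three theorems.

\medskip\noindent\textbf{The exact range (Theorem \ref{range}).}
Let $\bar\rho=\max(-\rho,0)$ and $\bar\sigma=\max(-\sigma,0)$. For arbitrary
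$a\le0\le b$ depending on $\tau\to\infty$,
\begin{equation}\label{iff}
\frac{P(a,b)}{F_2(\rho)F_2(\sigma)}\to1\quad\Longleftrightarrow\quad
\bar\rho^2-\bar\sigma^2=o(\tau^{2/3})\ \text{ and }\
\bar\rho+\bar\sigma=o(\tau^{8/15}).
\end{equation}
So one endpoint alone may move $o(\tau^{1/3})$ Airy units into the bulk, while
the two may move $o(\tau^{8/15})$ units if they do so symmetrically. For
$\rho,\sigma$ bounded below, the relative error is $\OO(\tau^{-4/3})$.

\medskip\noindent\textbf{A uniform formula (Theorem \ref{uniform}).}
Far beyond the range \eqref{iff}, $P$ is still a product of two Tracy--Widom
functions, with corrected arguments and an elementary prefactor. The relative
error is $\OO(\max(\tau,(b-a)^{2/3})^{-4/3})$. This holds in an explicit region
that contains the regime of \cite{BC}, the regime of \cite{DXZ}, and the
crossover between them. Outside that region we have no multiplicative
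asymptotics, but we prove the bound that \eqref{iff} requires.

\medskip\noindent\textbf{Arbitrary sets and the first correction (Theorem
\ref{sets}).}
After an explicit change of coordinate, the factorization holds uniformly over
all Borel sets that reach $o(\tau^{1/3})$ units into the bulk, and the exponent
$1/3$ is optimal. For one interval and fixed $\rho,\sigma$ we find
\begin{equation}\label{first}
P(a,b)=\Big[1+\frac\varepsilon8\big(\partial_\rho^2+\partial_\sigma^2
+2\rho^2\partial_\rho+2\sigma^2\partial_\sigma-18\,\partial_\rho\partial_\sigma\big)\Big]
F_2(\rho)F_2(\sigma)+\OO(\varepsilon^{3/2}).
\end{equation}
In particular the rate $\tau^{-4/3}$ cannot be improved.

\medskip
We apply the Deift--Zhou method \cite{DZ} to the Riemann--Hilbert problem (RHP)
of \cite{BK,DXZ}. Our local model is the RHP for $F_2$ in the form used in
\cite{CIK}. It is of Painlev\'e XXXIV type, as is expected where a soft edge
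turns hard \cite{CK}. Letting its parameter depend on the spectral variable is
a known device, see for instance \cite{IKO}. The perturbation argument of
Section \ref{secsets} extends the one that Bornemann \cite{Bo} gave for the two
extreme eigenvalues of the GUE.

Throughout, $\langle s\rangle=1+|s|$, the $E_{jk}$ are matrix units,
$\sigma_2,\sigma_3$ are Pauli matrices, and $c,C$ are positive constants that may
change from line to line.

\section{The Airy kernel}

Let $p=F_2'/F_2$. As $s\to+\infty$, both $p$ and $q$ are $\OO(\e^{-s})$. As
$s\to-\infty$ one has $q^2\sim|s|/2$ and \cite{TW1,DIK}
\begin{equation}\label{tail}
p=\frac{s^2}4-\frac1{8s}+\OO(s^{-4}),\qquad
\ln F_2=\frac{s^3}{12}-\frac{\ln|s|}8+\frac{\ln2}{24}+\zeta_R'(-1)+\OO(|s|^{-3}),
\end{equation}
where $\zeta_R$ is Riemann's zeta function. Hence the $C^1$ function
\[
G(s):=\ln F_2(s)-\tfrac1{12}\min(s,0)^3
\]
is bounded above, has a bounded derivative, and satisfies
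\begin{equation}\label{sG}
sG'(s)=-\tfrac18+\OO(\langle s\rangle^{-3})\quad(s\le0),\qquad
sG'(s)=\OO(\langle s\rangle^{-3})\quad(s\ge0).
\end{equation}

We also use the following fact from \cite{IIKS}. Let $K=f^\T(x)h(y)/(x-y)$, with
$f^\T h=0$, act on an interval. Then $\det(\Id-K)\ne0$ if and only if the RHP
$Y_+=Y_-(\1-2\pi ifh^\T)$, $Y=\1+Y_1/z+\OO(z^{-2})$ is solvable, and in that case
\begin{equation}\label{IIKS}
Y(z)=\1-\int\frac{((\Id-K)^{-1}f)(x)\,h^\T(x)}{x-z}\,dx .
\end{equation}

\subsection{Asymptotic behavior of the soft and hard auxiliary matrices}

Let $\mathcal A(\zeta)$ be the usual Airy parametrix. With all rays oriented from
left to right, its jumps are $\1+E_{12}$ on $\R_+$, $\1+E_{21}$ on
$\arg\zeta=\pm2\pi/3$, and $E_{12}-E_{21}$ on $\R_-$. At infinity,
\[
\mathcal A=\zeta^{-\sigma_3/4}U\Big(\1+\frac{\mathcal A_1}{\zeta^{3/2}}+\OO(\zeta^{-3})\Big)
\e^{-\frac23\zeta^{3/2}\sigma_3},\quad
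U=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix},\quad
\mathcal A_1=\frac1{48}\begin{pmatrix}1&6i\\6i&-1\end{pmatrix}.
\]
Let $\mathcal A_0$ be the entire continuation of $\mathcal A$ from
$0<\arg\zeta<2\pi/3$. Its first column is $f=\sqrt{2\pi}(\Ai,-i\Ai')^\T$, and
$K_\Ai$ has the above form with $2\pi ih^\T=(0,1)\mathcal A_0^{-1}$. Let
$Y_\Ai(\cdot\,;s)$ be the matrix \eqref{IIKS} for $K_\Ai$ on $s+\R_+$, and put
$Y_\Ai=\1$ for $s=\infty$. Define
\begin{align*}
\Phi^{\rm s}(\zeta;s)&=Y_\Ai(\zeta;s)\mathcal A(\zeta),&&0\le s\le\infty,\\
\Phi^{\rm h}(\zeta;s)&=\big(\1+\tfrac{is^2}4E_{21}\big)Y_\Ai(\zeta+s;s)
\mathcal A_0(\zeta+s)\mathcal A_0(\zeta)^{-1}\mathcal A(\zeta),&&s\in\mathbb C,\ F_2(s)\ne0 .
\end{align*}
Both have the jumps of $\mathcal A$, except that $\Phi^{\rm s}$ has none on
$(s,\infty)$ and $\Phi^{\rm h}$ has none on $\R_+$. Their singularities are
logarithmic, and $\Phi^{\rm h}$ is analytic in $s$. We put
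\[
\wh\Phi=U^{-1}\zeta^{\sigma_3/4}\Phi\,\e^{\theta\sigma_3},\qquad
\theta^{\rm s}=\tfrac23\zeta^{3/2},\qquad
\theta^{\rm h}=\tfrac23\zeta^{3/2}+s\zeta^{1/2},\qquad\nu=(1,-i)^\T .
\]

\begin{lemma}\label{model}
For $s\ge0$ and $|\zeta|\ge1+2s$,
\begin{equation}\label{soft}
\wh\Phi^{\rm s}=\1+\frac{p(s)}{2\sqrt\zeta}\nu\nu^\T+\frac{k^{\rm s}(s)}\zeta\sigma_2
+\frac{\mathcal A_1}{\zeta^{3/2}}+\OO\big(\e^{-s}|\zeta|^{-3/2}+|\zeta|^{-3}\big),
\end{equation}
with $k^{\rm s}=\OO(\e^{-s})$. There is a closed sector $\mathcal S$ around $\R_-$,
with vertex $0$, that contains no zero of $F_2$. For each fixed $c_1>0$, and for
$s\in\mathcal S$ and $|\zeta|\ge1+c_1|s|$,
\begin{equation}\label{hard}
\wh\Phi^{\rm h}=\1+\frac{p(s)-s^2/4}{2\sqrt\zeta}\nu\nu^\T+\frac{k^{\rm h}(s)}\zeta\sigma_2
+\OO\big(\langle s\rangle^{-3}|\zeta|^{-3/2}\big),
\end{equation}
with $p-s^2/4=\OO(\langle s\rangle^{-1})$ and $k^{\rm h}=\OO(\langle s\rangle^{-2})$.
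\end{lemma}

\begin{proof}
We have $U^{-1}E_{12}U=\frac i2\nu\nu^\T$ and $U^{-1}\sigma_3U=-\sigma_2$. If $Z$ is
traceless, conjugation by $U^{-1}\zeta^{\sigma_3/4}$ therefore turns
$\1+Z/\zeta+\OO(\omega\zeta^{-2})$ into
\begin{equation}\label{conj}
\1+\frac{iZ_{12}}{2\sqrt\zeta}\nu\nu^\T-\frac{Z_{11}}\zeta\sigma_2
+\OO\big((|Z_{21}|+\omega)|\zeta|^{-3/2}\big).
\end{equation}
By \eqref{IIKS}, $Y_\Ai$ has this form with $Z,\omega=\OO(\e^{-s})$ and
$Z_{12}=-i\int_s^\infty\Ai\,(\Id-K_\Ai)^{-1}\Ai=-ip(s)$. This gives \eqref{soft}.

Next,
$\frac23(\zeta+s)^{3/2}=\theta^{\rm h}+\frac14s^2\zeta^{-1/2}+\OO(\zeta^{-3/2})$. It follows that
$\Phi^{\rm h}\e^{\theta\sigma_3}U^{-1}\zeta^{\sigma_3/4}$ has the same form, with
$Z_{12}=-i(p-s^2/4)$, locally uniformly in $s$. This proves \eqref{hard} on
compact sets where $F_2\ne0$.

Now let $s=-|s|\e^{i\varphi}$ be large, with $|\varphi|\le\pi/12$. Put $\zeta=|s|\xi$ and
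$t=|s|^{3/2}$. Then $\theta^{\rm h}=-t\vartheta$ with
$\vartheta=\xi^{1/2}(\e^{i\varphi}-\frac23\xi)$, and $\Re\vartheta>0$ on the rays
$\arg\xi=\pm2\pi/3$. In a small disk of radius less than $c_1$ we use the Bessel
parametrix of \cite{KMVV}, with conformal coordinate $\vartheta^2$. Outside it we
use $\xi^{-\sigma_3/4}U$. The error matrix $R$ has exponentially small jumps on
the rays, and on the circle its jump is
\[
\1+t^{-1}V_1+t^{-2}V_2+\OO(t^{-3}),\qquad
V_j=\vartheta^{-j}\xi^{-\sigma_3/4}B_j\xi^{\sigma_3/4},
\]
where $B_1$ is a constant off-diagonal matrix and $B_2$ a constant diagonal one.
So the RHP is solvable for large $t$, and $F_2(s)\neq0$ there. Since $F_2>0$ on
$\R$, the sector $\mathcal S$ exists.

The matrix $V_1$ is off-diagonal, and its only pole is a simple one in the
$(1,2)$ entry. Hence the first correction $R^{(1)}$ is a multiple of $E_{12}/\xi$
outside the disk, and is analytic and off-diagonal inside. The second
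correction is, outside the disk, the principal part of $R^{(1)}_{\rm in}V_1+V_2$,
which is a diagonal matrix divided by $\xi$. Thus $R=\1+Z/\xi+\OO(t^{-3}\xi^{-2})$
for $|\xi|\ge c_1$, with $Z_{12}=\OO(t^{-1})$, $Z_{11}=-Z_{22}=\OO(t^{-2})$ and
$Z_{21}=\OO(t^{-3})$. Applying \eqref{conj} in the variable $\xi$ gives \eqref{hard}.
\end{proof}

\subsection{A norm attached to a gap}

This subsection is needed only in Section \ref{secsets}. Let $I$ be a Borel set
that is bounded below, let $K_I$ be the Airy operator on $L^2(I)$, and let
$\mathcal R_I=(\Id-K_I)^{-1}$. Since $0\le K_I<\Id$, we have
$\|\mathcal R_I\|\le1/F(I)$. We denote by $\mathcal H_I$ the space $L^2(I)$ with the
scalar product $\langle f,g\rangle_I=\langle f,\mathcal R_Ig\rangle_{L^2(I)}$.

For $I=[s,\infty)$ we have $\partial_s\|f\|_I^2=-(\mathcal R_If)(s)^2$ for real $f$,
and the relations of \cite{TW1} give
\begin{equation}\label{TWid}
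\|\Ai\|_I^2=p,\qquad2\langle\Ai,\Ai'\rangle_I=p^2-q^2=\frac{F_2''}{F_2},\qquad
\|\Ai'\|_I^2=\int_s^\infty(q'+pq)^2 .
\end{equation}

\begin{lemma}\label{norms}
Let $I\subset[-L,\infty)$ with $L\ge1$. Then $\|\Ai\|_I\le CL$ and
$\|\Ai'\|_I\le CL^3$. If $I$ is bounded, the operator $Z$ of multiplication by
$\zeta$ has norm at most $\sup_I|\zeta|+CL^4$ on $\mathcal H_I$.
\end{lemma}

\begin{proof}
For real $f$, the number $\|f\|_I^2$ is the supremum of
$2\langle f,h\rangle-\langle h,(\Id-K_\Ai)h\rangle$ over real $h\in L^2(I)$. It therefore
increases with $I$, and the first two bounds follow from \eqref{TWid}.

The adjoint of $Z$ in $\mathcal H_I$ is $Z^\dagger=Z+[Z,K_I]\mathcal R_I$, and
$[Z,K_I]=\Ai\otimes\Ai'-\Ai'\otimes\Ai$. So the Hilbert--Schmidt norm of
$Z^\dagger-Z$ is at most $2\|\Ai\|_I\|\Ai'\|_I\le CL^4$. Approximate $\zeta$ uniformly
by real step functions $\zeta_n$, with multiplication operators $Z_n$.
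Orthogonalizing the finitely many eigenspaces of $Z_n$ makes it block triangular,
with real scalar diagonal blocks. Its strictly triangular part is that of
$Z_n-Z_n^\dagger$. Hence $\|Z_n\|\le\sup|\zeta_n|+\|[Z_n,K_I]\mathcal R_I\|_{HS}$. Since
$K_I$ is Hilbert--Schmidt, we may let $n\to\infty$.
\end{proof}

\section{The Pearcey kernel}

We recall what we need from \cite{BK} and \cite[Sect.~2]{DXZ}. Let $\Psi(x)$ be the
Wronskian matrix of the three integrals $\int\e^{-t^4/4-\tau t^2/2+itx}dt$ that start
at $-\infty$, $i\infty$, $-i\infty$ respectively and end at $+\infty$. Then
\begin{equation}\label{KPsi}
K_P(y,x)=\frac{(0,1,1)\Psi(y)^{-1}\Psi(x)(1,0,0)^\T}{2\pi i(x-y)} .
\end{equation}
Take a curve $\Sigma_+$ that crosses $\R$ once and goes to infinity in the first and
fourth quadrants. To its right take a lens around a real half-line. Take a
curve $\Sigma_-$ and a second lens in the same way on the left. All these curves
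make nonzero angles with both axes at infinity. Let $T=T_1T_2T_3$, where each
factor is $\1$ except as follows:
\begin{itemize}
\item $T_1=\1-E_{12}-E_{13}$ in the lower half-plane;
\item $T_2=\1-E_{23}$ to the right of $\Sigma_+$, and $T_2=\1-E_{32}$ to the left of $\Sigma_-$;
\item $T_3=\1\mp E_{21}$ in the right lens and $T_3=\1\mp E_{31}$ in the left lens,
for $\pm\Im x>0$.
\end{itemize}
Label the cube roots $\xi_j$ of $x\notin\R$ so that $|\arg\xi_3|<\pi/3$ and
$|\arg(-\xi_2)|<\pi/3$. Put $\iota_1=-\operatorname{sgn}\Im x$ and $\iota_2=\iota_3=1$. Let
$\Xi$ be the matrix with columns
$\iota_j(\xi_j^{-1},1,\xi_j)^\T\exp(\frac34\xi_j^4+\frac\tau2\xi_j^2)$, and let
$\sS=E_{21}+E_{32}$. Then
\begin{equation}\label{Psiinf}
\Psi T=C_0\big(\1+\Psi_1/x+\OO(x^{-2})\big)\Xi,\qquad
[C_0,\sS]=0,\qquad\Tr(\Psi_1\sS)=\tau^3/27,
\end{equation}
with $C_0$ constant and invertible. In \cite{DXZ} all the curves lie on the
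diagonals. Moving them within the quadrants changes \eqref{Psiinf} only by terms
that are exponentially small at infinity.

Let $Y$ be the matrix \eqref{IIKS} for the kernel \eqref{KPsi} on $[a,b]$, with
$f=\Psi(1,0,0)^\T$. As shown in \cite{DXZ}, the $\tau$-derivative of this kernel is
$\frac12(f_1(x)h_2(y)+f_2(x)h_3(y))$. So $\partial_\tau\ln P=-\frac12\Tr(Y_1\sS)$ on any
interval with $P\ne0$. Consequently
\begin{equation}\label{diffid}
X:=Y\Psi T=C_0\big(\1+X_1/x+\OO(x^{-2})\big)\Xi,\qquad
\partial_\tau\ln P=\frac{\tau^3}{54}-\frac12\Tr(X_1\sS).
\end{equation}
The matrix $Y\Psi T_1$ has the jump $\1+E_{12}+E_{13}$ on $\R\setminus[a,b]$ and no
jump on $(a,b)$.

\subsection{The effective gap}

Emptying $[a,b]$ displaces both edges, so the macroscopic gap can be larger than
$[a,b]$. Let $a\le0\le b$, and assume $\tau>0$ or $a<b$. Define $r>0$ and $\ell$ by
\begin{equation}\label{rdef}
4r^3=\max(-a,\ell)+\max(b,\ell),\qquad\ell=\tau r-r^3 .
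\end{equation}
After division by $r^3$, the right side decreases from $\infty$ to $0$, strictly
so where it is positive. Thus $r$ is unique, and $r^2\asymp\max(\tau,(b-a)^{2/3})$. Put
\begin{gather}
a'=\min(a,-\ell),\quad b'=\max(b,\ell),\quad x_0=\frac{a'+b'}2,\quad
\alpha=\frac{\ell+a'}{6r^3}\le0,\quad\beta=\frac{\ell-b'}{6r^3}\le0,\notag\\
A=\alpha+\beta=\frac\tau{3r^2}-1,\qquad B=\alpha-\beta=\frac{x_0}{3r^3},\qquad
m_-=1-\frac\beta4,\qquad m_+=1-\frac\alpha4,\label{params}\\
s_-=\frac{6r^3\alpha+m_-(a-a')}{(3rm_-)^{1/3}},\qquad
s_+=\frac{6r^3\beta+m_+(b'-b)}{(3rm_+)^{1/3}}.\notag
\end{gather}
We call the left edge \emph{hard} if $a'=a$ and \emph{soft} otherwise, and
likewise on the right. A soft left edge has $\alpha=0$, and a soft right edge has
$\beta=0$.

\begin{defn}
Let $h(t)=(1+2t)(3+\sqrt{1+2t})$ and $0<\delta<1$. The triple $(a,b,\tau)$ is
\emph{$\delta$-admissible} if
\begin{equation}\label{adm}
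27B^2+\delta\le2(2+A)^3,
\end{equation}
and if moreover $a-a'\le(1-\delta)r^3h(\beta)$ when the left edge is soft, and
$b'-b\le(1-\delta)r^3h(\alpha)$ when the right edge is soft.
\end{defn}

Condition \eqref{adm} gives $A>-2$ and $1\le m_\pm\le\frac32$. For $\alpha=0$ it reads
$(1+2\beta)(4-\beta)^2\ge\delta$, so $h(\beta)$ is defined and bounded away from zero.

\begin{lemma}\label{flow}
Start from a $\delta$-admissible triple and let $\tau$ increase, with $a,b$ fixed.
Then $r$ does not decrease, $\dot\ell:=\partial_\tau\ell\asymp r$, and the triple stays
$\delta'$-admissible for some $\delta'=\delta'(\delta)>0$. More precisely:
\begin{itemize}
\item if both edges are hard, then $\dot r=0$ and $\dot\ell=r$;
\item if both are soft, then $r^2=\tau/3$, $m_\pm=1$ and $\dot\ell=r$;
\item if only the left edge is soft then, with $m=m_-$,
\begin{equation}\label{mixed}
\dot r=\frac1{12rm},\qquad\dot\ell=\frac rm,\qquad\dot m=\frac{5-6m}{24r^2m},
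\end{equation}
and symmetrically if only the right edge is soft.
\end{itemize}
\end{lemma}

\begin{proof}
The formulas follow by differentiating \eqref{rdef}. In the mixed case we also
use $b=(2-3\beta)r^3$. Since $\ell$ increases, a soft edge stays soft.

While both edges are hard, $B$ is constant and $A$ increases, so \eqref{adm}
persists. While only the left edge is soft, $\beta$ increases, so \eqref{adm}
persists again. In that case, with $k=\sqrt{1+2\beta}\in(0,1]$,
\[
\frac{a'+r^3h(\beta)-a}b=1-\frac ab-\frac{2(4-3k^2-k^3)}{7-3k^2}.
\]
This quantity increases with $k$, and it is at least $c(\delta)>0$ when the mixed
stage begins. Since $b\asymp r^3$, the second condition persists with some $\delta'$.
When both edges are soft, $a-a'$ and $b'-b$ are at most $2r^3=\frac12r^3h(0)$.
\end{proof}

\section{Uniform asymptotics for the Pearcey gap probability}\label{secunif}

\begin{theorem}\label{uniform}
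Fix $\delta\in(0,1)$. With the notation \eqref{rdef} and \eqref{params}, let
\[
\mathcal F=r^8\Big(6\alpha^3+6\beta^3+\frac38(\alpha+\beta)^4\Big).
\]
Then, as $r\to\infty$, uniformly over $\delta$-admissible triples,
\begin{equation}\label{main}
P(a,b)=\frac{F_2(s_-)F_2(s_+)}{(m_-m_+)^{1/24}}\,
\exp\Big(\mathcal F-\frac{6r^8\alpha^3}{m_-}-\frac{6r^8\beta^3}{m_+}\Big)
\big(1+\OO(r^{-8/3})\big).
\end{equation}
Equivalently, $\ln P=\mathcal F+\mathcal G+\OO(r^{-8/3})$ with
$\mathcal G=\sum_\pm\big(G(s_\pm)-\frac1{24}\ln m_\pm\big)$.
\end{theorem}

\begin{remark}
If $\rho,\sigma\ge0$, then $\alpha=\beta=0$, $s_-=\rho$ and $s_+=\sigma$, so \eqref{main} is
\eqref{BCthm} with error $\OO(\tau^{-4/3})$. At the other extreme, let $\tau$ be
bounded and $b-a\to\infty$, with $|a+b|\le(6^{-1/2}-\delta)(b-a)$. Then $4r^3=b-a$,
and \eqref{tail} gives
\[
\ln P=\mathcal F-\tfrac18\ln(\alpha\beta)-\tfrac23\ln r+2\zeta_R'(-1)-\tfrac16\ln6+\OO(r^{-8/3}).
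\]
For $a=-b$ this agrees with \cite[Thm.~1.1]{DXZ}, where the constant term is left
undetermined.
\end{remark}

The rest of this section proves the theorem. Constants may depend on $\delta$.

\medskip\noindent\textbf{Rescaling.}
Put $x=x_0+r^3z$ and $N=r^4$, so that $[a',b']$ becomes $[-2,2]$. Off the cuts
$(-\infty,-2]\cup[2,\infty)$ write $z=2\sin3\phi$ with $|\Re\phi|<\pi/6$. The roots of
$w^3-3w=z$ are
\[
w_1=-2\sin\phi,\qquad w_2=2\sin(\phi-\pi/3),\qquad w_3=2\sin(\phi+\pi/3),
\]
and $rw_j\sim\xi_j$ at infinity. The right cut exchanges $w_1$ with $w_2$, and the left
cut exchanges $w_1$ with $w_3$. Define
\[
g(w)=\tfrac34(w^2-1)^2+\tfrac32\alpha(w+1)^2+\tfrac32\beta(w-1)^2,\qquad
g_j=g(w_j),\qquad\mathbf g=\diag(g_1,g_2,g_3).
\]
For $\{j,k,l\}=\{1,2,3\}$ we have
\begin{equation}\label{Q}
g_j-g_k=\tfrac34(w_j-w_k)Q(w_l),\qquad Q(w)=w^3-2(2+A)w+4B .
\end{equation}

\noindent\textbf{The outer parametrix.}
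Let $M$ be the matrix with columns
\[
M_j=\varsigma_j^{-1}(1,w_j,w_j^2-\tfrac32)^\T,\qquad\varsigma_j=\iota_j(w_j^2-1)^{1/2},
\]
where the root is cut along $[-1,1]$ and behaves like $w_j$ at infinity. On $(-2,2)$
the matrix $M$ has no jump, and $\varsigma_3>0$, $\varsigma_1\in i\R_+$. Its jump is
$E_{12}-E_{21}+E_{33}$ on the right cut and $E_{13}-E_{31}+E_{22}$ on the left cut.
With $\sH=E_{13}+E_{22}+E_{31}$, direct multiplication gives
\begin{equation}\label{orth}
M^\T\sH M=3\cdot\1,\qquad(M^{-1}\sS M)_{jk}=\frac{w_j+w_k}{3\varsigma_j\varsigma_k},\qquad
M(-z)=DM(z)\Pi,
\end{equation}
where $D=\diag(-1,1,-1)$ and $\Pi=-E_{11}+E_{23}+E_{32}$. The reflection $z\mapsto-z$
exchanges $\alpha$ with $\beta$ and sheet $2$ with sheet $3$. We therefore describe
the constructions at the left edge only.

\medskip\noindent\textbf{The local coordinate.}
Let $y=\sqrt{(z+2)/3}$, so that $w_{3,1}=1\pm y-y^2/6+\OO(y^3)$. The function
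$g_3-g_1$ is odd in $y$ and affine in $\alpha$. Write
\[
\tfrac N2(g_3-g_1)=\tfrac23\zeta^{3/2}+s(z)\zeta^{1/2},
\]
where the first term is the part independent of $\alpha$. Then $\zeta$ and $s$ are
analytic near $z=-2$, and
\begin{equation}\label{zeta}
\zeta=(3Nm_-)^{2/3}y^2\big(1+\OO(y^2)\big),\qquad
s(z)=\frac{6N\alpha}{(3Nm_-)^{1/3}}\big(1+\OO(y^2)\big).
\end{equation}

\noindent\textbf{The contours.}
We take $\Sigma_\pm=\{\Re\phi=\pm u_0\}$, with $u_0\in(0,\pi/6)$ chosen in Lemma
\ref{signs}. We then fix disks of a small radius $\delta_1$ around $\pm2$. We require
that they avoid $\Sigma_\pm$, that $\zeta$ be conformal, and that $s(z)\in\mathcal S$. The
lips of the left lens are $\arg\zeta=\pm2\pi/3$ inside the disk, and they continue
to infinity along lines $\Re\phi=\mathrm{const}$.

Let $\Gamma(z)=C_*^{-1}X(x)\e^{-N\mathbf g(z)}$, with the constant matrix $C_*$ of Lemma
\ref{infinity}. On the two cuts $\Gamma$ has the same jumps as $M$. Its other jumps
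are listed below, together with their reflections. Here $z_a=(a-x_0)/r^3$.
\begin{equation}\label{jumps}
\begin{array}{ll}
\1\pm\e^{N(g_3-g_2)}E_{32}&\text{on }\Sigma_-,\\[2pt]
\1+\e^{N(g_3-g_1)}E_{31}&\text{on the lips of the left lens},\\[2pt]
\1+\e^{N(g_1-g_3)}E_{13}+\chi\,\e^{N(g_1-g_2)}E_{12}&\text{on }(-2,z_a).
\end{array}
\end{equation}
In the last line $\chi=0$ to the left of $\Sigma_-$ and $\chi=1$ to its right. That jump
occurs only for a soft left edge. In that case $x_0\ge0$, so $z_a\le0$.

\begin{lemma}\label{signs}
One can choose $u_0$, bounded away from $0$ and $\pi/6$, so that outside the disks
all the exponentials in \eqref{jumps} are $\OO(\exp(-cN\langle z\rangle^{4/3}))$.
\end{lemma}

\begin{proof}
\emph{The curves $\Sigma_\pm$.} By \eqref{Q},
\[
H:=\tfrac2{3\sqrt3}(g_3-g_2)=\sin4\phi+2(1+A)\sin2\phi+4B\cos\phi .
\]
Consider the maximum of $(2+A)t-2t^3$ on $[0,\frac12]$. If $A\le-\frac12$, it equals
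$(2(2+A)^3/27)^{1/2}$, which exceeds $|B|$ by \eqref{adm}. Otherwise it equals
$\frac34+\frac A2>|A|\ge|B|$. By compactness we can therefore choose $u_0$ so that
\[
\sin4u_0+2(1+A)\sin2u_0-4|B|\cos u_0
=4\cos u_0\big((2+A)\sin u_0-2\sin^3u_0-|B|\big)\ge c .
\]
Now $\sin4u_0\ge\sin2u_0$ and $1+A\ge-1$. Also
$\cosh4v-\cosh v\ge5(\cosh2v-\cosh v)$. Hence at $\phi=\pm u_0+iv$,
\[
\pm\Re H\ge c\cosh v+\tfrac35\sin2u_0\,(\cosh4v-\cosh v)\ge c\langle z\rangle^{4/3}.
\]

\emph{The lips.} For $\phi+\pi/6=u+iv$, formula \eqref{Q} gives
\[
\Re(g_1-g_3)=6\sqrt3\sin u\,\big[\cos u\,(\cos2u\cosh4v-\cosh2v)
+|A|\cos u\cosh2v-B\cosh v\big].
\]
On the lips outside the disk, $c\le u\le\min(|v|,\frac13)$. The inequality
$\cosh2v\ge(1+v^2)\cosh v$ then gives $\cos u\cosh2v\ge\cosh v$ and
$\cos2u\cosh4v\ge(1+v^2)\cosh2v$. Since $|B|\le|A|$, the bracket is at least
$c\cosh4v$.

\emph{The real segment.} Here $\alpha=0$, so $Q(w)=(w+2)((w-1)^2-1-2\beta)$. As
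$w_2\in(-2,-1)$, we have $Q(w_2)>0$, and so $g_3-g_1\ge c$ for $z$ bounded away from
$-2$. Next, $z+2=(w_3-1)^2(w_3+2)$ takes the value $h(\beta)$ at $w_3=1+\sqrt{1+2\beta}$.
Admissibility thus gives $Q(w_3)\le-c$ for $z\le z_a$, and hence $g_2-g_1\ge c$.
\end{proof}

\begin{lemma}\label{infinity}
For a suitable $C_*$ one has $\Gamma M^{-1}=\1+\mathcal E_1/z+\OO(z^{-2})$ at infinity, and
\begin{equation}\label{diffE}
\partial_\tau(\ln P-\mathcal F)=-\tfrac12r^2\Tr(\mathcal E_1\sS),
\end{equation}
where the derivative is taken at fixed $a,b$.
\end{lemma}

\begin{proof}
Let $\xi^3=x$ with $\xi\sim rw$. Then $rw=\xi+r^2/\xi+\OO(\xi^{-2})$ and
\[
Ng=\tfrac34\xi^4+\tfrac\tau2\xi^2+d_0+d_1\xi^{-1}+d_2\xi^{-2}+\cdots .
\]
The number $-2d_2$ is the coefficient of $w^{-1}$ in $N\xi^2g'(w)$, which gives
$d_2=\frac12r^6(1+3A-3B^2)$.

Remove from $\diag(r^{-1},1,r)M\e^{N\mathbf g}$ the signs and exponentials that appear
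in $\Xi$. Its $k$-th row becomes $\e^{d_0}\xi^{k-2}(1+d_1\xi^{-1}+e_k\xi^{-2}+\cdots)$, with
$e_{1,2}=d_2+\frac12d_1^2\mp\frac12r^2$. So this matrix equals
\[
\e^{d_0}(\1+d_1\sS+e_3\sS^2)\big(\1+Z/x+\OO(x^{-2})\big)\Xi,\qquad
Z_{12}=e_1,\quad Z_{23}=e_2-d_1^2 .
\]
The prefactor commutes with $\sS$, and $\Tr(Z\sS)=2d_2$. Comparison with
\eqref{diffid} determines $C_*$ and gives $\Tr(X_1\sS)=2d_2+r^2\Tr(\mathcal E_1\sS)$.

Finally, regard $\mathcal F$ as a function of $(a',b',\tau)$, with $4r^3=b'-a'$. Then
\begin{equation}\label{dF}
\partial_\tau\mathcal F=\tfrac12r^6(A^3+3A^2+3B^2)=\frac{\tau^3}{54}-d_2,\qquad
\partial_{a'}\mathcal F=3r^5\alpha^2,\qquad\partial_{b'}\mathcal F=-3r^5\beta^2 .
\end{equation}
A hard edge does not move with $\tau$, and at a soft edge the corresponding partial
derivative vanishes. So the first expression is also the derivative at fixed $a,b$.
\end{proof}

\subsection{Parametrices near $z=\pm2$}

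We let $2\times2$ matrices, and the vector $\nu$, act on the indices $1,3$. In the left
disk we take $\mathcal P=M(\wh\Phi+E_{22})$, with $\wh\Phi$ chosen as follows.
\begin{itemize}
\item For a hard edge, $\wh\Phi=\wh\Phi^{\rm h}(\zeta(z);s(z))$. Note that $s(-2)=s_-$.
\item For a soft edge, $\wh\Phi=\wh\Phi^{\rm s}(\zeta(z);\tilde s)$. Here $\tilde s=\zeta(z_a)$ if
$z_a+2\le\delta_1/4$, and $\tilde s=\infty$ otherwise.
\end{itemize}
In the soft case, \eqref{zeta} shows that either $\tilde s=s_-(1+\OO(s_-N^{-2/3}))$ and
$\tilde s\ge s_-/2$, or $\tilde s=\infty$ and $s_-\ge cN^{2/3}$. In both cases
\begin{equation}\label{ptilde}
p(\tilde s)=p(s_-)+\OO(N^{-2/3}\e^{-s_-/3}).
\end{equation}

The vectors
\begin{equation}\label{ab}
\va=\zeta^{1/4}(M_1-iM_3),\qquad\vb=\zeta^{-1/4}(M_1+iM_3)
\end{equation}
have no jump in the disk and are $\OO(|z+2|^{-1/2})$. So they are analytic there, and
\begin{equation}\label{a0}
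\va(-2)=-i\sqrt2\,(3Nm_-)^{1/6}(1,1,-\tfrac12)^\T .
\end{equation}
Up to constant factors they are the columns of $(M_1,M_3)U^{-1}\zeta^{\sigma_3/4}$. Hence
$\mathcal P$ has the jumps of $\Gamma$ in the disk. The one exception is the part of
$(z_a,\infty)$ in the disk when $\tilde s=\infty$, where the discrepancy is $\OO(\e^{-cN})$.
In the right disk we use $D\mathcal P(-z)\Pi$, with the data of the two edges exchanged.

\subsection{Approximation and error term}

Put $\mathcal E=\Gamma\mathcal P^{-1}$ in the disks and $\mathcal E=\Gamma M^{-1}$ outside, and
orient the circles clockwise. The isolated singularities of $\mathcal E$ are at most
logarithmic, hence removable. Off the circles, the jump $J$ of $\mathcal E$ is
$\1+\OO(\e^{-cN})$ in $L^1\cap L^\infty$, by Lemma \ref{signs}. Let
\[
\kappa=N^{-1/3}\max_\pm\langle s_\pm\rangle^{-1},\qquad
\omega=\langle s_-\rangle^{-3/2}+\langle s_+\rangle^{-3/2}.
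\]
Since $|s_\pm|\le CN^{2/3}$, we have $N^{-1}\le C\kappa$ and $\kappa^3+\kappa/N\le C\omega/N$. On the
circles $|\zeta|\asymp N^{2/3}$, so Lemma \ref{model} gives
\[
J=\1+J_1+J_2+J_3+\OO(\omega/N),\qquad
J_1=\OO(\kappa),\quad J_2=\OO(\kappa^2),\quad J_3=\OO(1/N).
\]
On the left circle these terms are
\[
J_1=\frac{\varpi}{2\sqrt\zeta}M\nu\nu^\T M^{-1}=\frac\varpi{6\zeta}\va\va^\T\sH,\qquad
J_2=\frac k\zeta M\sigma_2M^{-1},\qquad J_3=\zeta^{-3/2}M\mathcal A_1M^{-1}.
\]
For a hard edge, $\varpi=p(s(z))-s(z)^2/4$ and $J_3$ is absent. For a soft edge,
$\varpi=p(\tilde s)$.

\begin{prop}\label{deriv}
For $\delta$-admissible triples with $r$ large and $P\ne0$,
\begin{equation}\label{dP}
\partial_\tau(\ln P-\mathcal F)=\sum_\pm\frac{r\,G'(s_\pm)}{(3rm_\pm)^{1/3}}
+\sum_{\text{soft edges}}\frac{5(m_\pm-1)}{576\,r^2m_\pm^2}+\OO(r^{-2}\omega).
\end{equation}
\end{prop}

\begin{proof}
The contours vary in a compact family, so the Cauchy operators $\mathcal C_-$ are
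uniformly bounded on $L^2$. The Neumann series of the small-norm problem gives
\[
\mathcal E_1=-\frac1{2\pi i}\oint\big(J_1+J_2+J_3+\mathcal C_-(J_1)J_1\big)dz+\OO(\omega/N),
\]
where the integral is over both circles.

The second order terms do not contribute to \eqref{diffE}. To see this, let
$Z^*=\sH Z^\T\sH$. This operation reverses products, preserves traces and fixes $\sS$.
So $\Tr(Z\sS)=0$ whenever $Z^*=-Z$. By \eqref{orth}, $(MZM^{-1})^*=MZ^\T M^{-1}$, and
therefore $J_1^*=J_1$ and $J_2^*=-J_2$. Also $J_1^2=0$, because $\nu^\T\nu=0$. Hence
\[
\oint\mathcal C_-(J_1)J_1\,dz
=\frac1{2\pi i}\,\mathrm{p.v.}\!\oint\!\!\oint\frac{J_1(z')J_1(z)}{z'-z}\,dz'dz ,
\]
and this also changes sign under $*$. We are left with
\[
\Tr(\mathcal E_1\sS)=\sum_\pm\res_{z=\pm2}\Tr\big((J_1+J_3)\sS\big)+\OO(\omega/N).
\]

By \eqref{zeta}, \eqref{a0} and \eqref{ptilde},
\[
\res_{z=-2}\Tr(J_1\sS)=-\frac{2\varpi|_{z=-2}}{(3Nm_-)^{1/3}}
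=-\frac{2G'(s_-)}{(3Nm_-)^{1/3}}+\OO(\omega/N).
\]
For $J_3$ we have $\alpha=0$, and we use the coordinate $t=-w_2$, so that $z=3t-t^3$. With
$d=w_3-w_1$,
\[
d^2=3(4-t^2),\qquad\varsigma_1\varsigma_3=id\sqrt{(t^2-1)/3},\qquad
\zeta^{3/2}=\tfrac9{16}Nd\,(2-t)(t^2+2t-2\beta).
\]
Then \eqref{orth} gives
\[
\Tr(J_3\sS)\,dz=\frac{dz}{72\zeta^{3/2}}
\Big(\frac{w_1}{\varsigma_1^2}-\frac{w_3}{\varsigma_3^2}+\frac{6it}{\varsigma_1\varsigma_3}\Big)
=\frac2{27N}\,\frac{t^2-2-2\sqrt3\,t\sqrt{t^2-1}}{(t-2)^2(t+2)(t^2+2t-2\beta)}\,dt .
\]
The residue at $t=2$ is $-5(m_--1)/(288Nm_-^2)$. Since $D\sS D=-\sS$, the right edge
contributes the same expressions with $s_+,m_+$. Substitution in \eqref{diffE} gives
\eqref{dP}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{uniform}}

Keep $a,b$ fixed and let $\tau$ increase to $+\infty$. By Lemma \ref{flow}, Proposition
\ref{deriv} applies along the whole path, wherever $P\ne0$. The function $P$ is entire
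in $\tau$, and it tends to $1$ by Appendix \ref{app}. By \eqref{dP} its logarithmic
derivative is locally bounded, so it has no zero on the path.

We claim that $\dot{\mathcal G}$ is also given by the right side of \eqref{dP}. Note that
$\dot r/r$ and $\dot m_\pm$ are $\OO(r^{-2})$. At a hard right edge we have
$s_+=(\ell-b)(3rm_+)^{-1/3}$, so \eqref{sG} gives
\[
\partial_\tau\Big(G(s_+)-\frac{\ln m_+}{24}\Big)
=\frac{\dot\ell\,G'(s_+)}{(3rm_+)^{1/3}}+\frac{\dot r}{24r}+\OO(r^{-2}\omega).
\]
At a soft left edge we have $s_-=m_-(\ell+a)(3rm_-)^{-1/3}$ and $m_-\dot\ell=r$, so
\[
\partial_\tau\Big(G(s_-)-\frac{\ln m_-}{24}\Big)
=\frac{r\,G'(s_-)}{(3rm_-)^{1/3}}-\frac{\dot m_-}{24m_-}+\OO(r^{-2}\omega).
\]
If both edges are hard, or both are soft, the claim now follows from Lemma \ref{flow}.

If only the left edge is soft, put $m=m_-$. Then $\dot\ell=r+r\beta/(4m)$, and the second
summand contributes $s_+G'(s_+)/(24r^2m)$. By \eqref{sG} and \eqref{mixed}, the terms of
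$\dot{\mathcal G}$ beyond the first sum in \eqref{dP} add up to
\[
-\frac1{192r^2m}+\frac1{288r^2m}+\frac{6m-5}{576r^2m^2}=\frac{5(m-1)}{576r^2m^2},
\]
with error $\OO(r^{-2}\omega)$. The remaining case is symmetric, so the claim is proved.

Thus $\ln P-\mathcal F-\mathcal G$ is continuous and piecewise smooth in $\tau$, with
derivative $\OO(r^{-2}\omega)$. It tends to $0$ as $\tau\to\infty$, because both edges are
eventually soft and $s_\pm\to+\infty$. Finally, $d\tau\asymp d\ell/r$ and
$|s_+|\asymp r^{-1/3}|\ell-b|$, so
\[
\int r^{-2}\langle s_+\rangle^{-3/2}d\tau\le C\int r^{-5/2}\big(r^{1/3}+|\ell-b|\big)^{-3/2}d\ell .
\]
Since $r$ does not decrease, we may replace it in the last integrand by its initial
value. The integral is then $\OO(r^{-8/3})$. The same bound holds for $s_-$. \qed

\section{The exact range of the factorized Tracy--Widom behavior}

\begin{theorem}\label{range}
With the notation \eqref{rhosigma}, put
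\[
L=\bar\rho+\bar\sigma,\qquad\Delta=\ln\frac{P(a,b)}{F_2(\rho)F_2(\sigma)},\qquad
\mathcal W=\frac9{128}\,\varepsilon(\bar\rho^2-\bar\sigma^2)^2+\frac{27}{1024}\,\varepsilon^2L^5 .
\]
There is $c_0>0$ such that the following holds for large $\tau$, uniformly over all
$a\le0\le b$.
\begin{enumerate}
\item If $\varepsilon L\le c_0$, then
$\Delta=\mathcal W\,\big(1+\OO(\varepsilon L)\big)+\OO\big(\varepsilon(1+L^2)\big)$.
\item If $\varepsilon L\ge c_0$, then $cL^3\le\Delta\le CL^3$.
\end{enumerate}
Moreover, the criterion \eqref{iff} holds.
\end{theorem}

\begin{proof}
Let $r_0=\sqrt{\tau/3}$, and write $a=-(2+u)r_0^3$ and $b=(2+v)r_0^3$. Then
$u=-27\varepsilon\rho$, $v=-27\varepsilon\sigma$ and $r_0^8=3^{-8}\varepsilon^{-3}$. By symmetry we assume
$v\ge u$. If $v\le0$, Theorem \ref{uniform} gives $\Delta=\OO(\varepsilon)$.

Now let $v>0$, and put $\bar u=\max(u,0)$ and $t=r/r_0>1$. Then
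\[
\frac{\bar\rho^3+\bar\sigma^3}{12}=r_0^8\,\frac{\bar u^3+v^3}{36},\qquad
\ell=r_0^3\big(2-(t-1)^2(t+2)\big).
\]
So the right edge is hard, and $a'=-(2+u')r_0^3$ with $u'=\max(u,-(t-1)^2(t+2))$ and
$u'+v=4(t^3-1)$. In these variables
\[
r_0^{-8}\mathcal F=-\tfrac32(t^2-1)^3-\tfrac98(t^2-1)^4-\tfrac18(t^2-1)(v-u')^2 .
\]
Expanding, we obtain the identity
\begin{equation}\label{W}
W:=\frac{\mathcal F}{r_0^8}+\frac{u'^3+v^3}{36}
=\frac{(t-1)^5}{72}\big(32t^4+79t^3+75t^2+25t+5\big)+\frac{(t-1)^2(2t+1)}{24}(v-u')^2 .
\end{equation}

\emph{Part 1.} For small $v$, the numbers $t-1$, $\alpha$, $\beta$ are $\OO(v)$, and
$a-a'\le2r^3$. So the triple is $\frac14$-admissible. If $u\ge0$ then $u'=\bar u$, and
otherwise $u'=\OO(v^2)$. Thus $t-1=\frac1{12}(\bar u+v)(1+\OO(v))$ and
$v-u'=(v-\bar u)(1+\OO(v))$. By \eqref{W},
\[
\mathcal F+\frac{\bar\rho^3+\bar\sigma^3}{12}=r_0^8\big(W+\OO(v^6)\big)
=r_0^8\Big(\frac{(v^2-\bar u^2)^2}{1152}+\frac{3(\bar u+v)^5}{12^5}\Big)\big(1+\OO(v)\big),
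\]
which is $\mathcal W(1+\OO(\varepsilon L))$. By Theorem \ref{uniform}, $\Delta$ differs from this by
$\mathcal G-G(\rho)-G(\sigma)+\OO(\varepsilon)$. Now $\ln m_\pm=\OO(\varepsilon L)$ and
$s_-=(\rho+\OO(\varepsilon L^2))(1+\OO(\varepsilon L))$, and likewise for $s_+$ and $\sigma$. Since
$G'(s)$ and $sG'(s)$ are bounded, the difference is $\OO(\varepsilon(1+L^2))$.

\emph{Part 2.} The upper bound follows from $P\le1$ and \eqref{tail}. For the lower bound,
the triple need not be admissible, so we enlarge the interval. Let
$\tilde a=\min(a,-2r_0^3,-b/2)$, so that $P(a,b)\ge P(\tilde a,b)$. The new interval has two
hard edges, with $|B|\le\frac29$ and $A\ge-1$. It is therefore $\frac23$-admissible. Since $G$
is bounded above, Theorem \ref{uniform} and \eqref{tail} give
\[
\Delta\ge r_0^8W_*-C\ln b,\qquad
W_*=r_0^{-8}\mathcal F(\tilde a,b)+\frac{\bar u^3+v^3}{36}.
\]
Here $v$ is bounded away from $0$ and $r_0^8v^3\asymp L^3$. So it suffices to show that
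$W_*\ge cv^3$. From now on $t$ refers to the new interval.

If $\tilde a=-(2+\bar u)r_0^3$, then $W_*=W$. The first term of \eqref{W} suffices, because
$4(t^3-1)\ge v$.

Otherwise $\tilde a=-b/2$, $v\ge2$ and $2+v=\frac83t^3$. Then
$W_*\ge\varphi(v):=r_0^{-8}\mathcal F(-b/2,b)+v^3/36$, and $\varphi(2)>0$ by \eqref{W}. With
$k=t-1>\frac17$, formula \eqref{dF} gives
\begin{align*}
108\,\varphi'(v)&=(8t^3-6)^2-t(11t^2-9)^2-\tfrac t2(7t^2-9)^2\\
&=(30k-2)+\big(\tfrac{465}2k-10\big)k^3+\tfrac{477}2k^5+64k^6\ \ge\ cv^2 .
\end{align*}
Hence $\varphi(v)\ge cv^3$.

\emph{The criterion.} Take $c_0$ so small that the factor $1+\OO(\varepsilon L)$ lies in
$[\frac12,2]$. We have $\varepsilon L^2=\varepsilon^{1/5}(\varepsilon^2L^5)^{2/5}=o(1+\mathcal W)$. So in
case 1, $\Delta\to0$ if and only if $\mathcal W\to0$. In case 2 both quantities diverge.
Finally, $\mathcal W\to0$ is exactly the right side of \eqref{iff}.
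\end{proof}

\section{Arbitrary sets and the first correction}\label{secsets}

For $x\le0$ write $x=(\tau/3)^{3/2}(3t-t^3)$ with $t\ge\sqrt3$, and put
\begin{equation}\label{unfold}
\zeta(x)=\frac{(t/2)^{2/3}(4-t^2)}{12\,\varepsilon}.
\end{equation}
This increasing function is the coordinate \eqref{zeta} for $\alpha=\beta=0$. In the notation
\eqref{rhosigma},
\begin{equation}\label{zetarho}
\zeta(a)=\rho+\tfrac14\varepsilon\rho^2+\OO(\varepsilon^2|\rho|^3).
\end{equation}
For a Borel set $I\subset\R$, let $I_-=\{\zeta(x):x\in I,\ x\le0\}$ and
$I_+=\{\zeta(-x):x\in I,\ x>0\}$.

\begin{theorem}\label{sets}
There is $c_0>0$ such that, for large $\tau$, uniformly over $1\le L\le c_0\tau^{1/3}$ and
over all Borel sets $I$ with $I_\pm\subset[-L,\infty)$,
\begin{equation}\label{setsf}
\ln\frac{P(I)}{F(I_-)F(I_+)}=\frac\varepsilon4\sum_\pm\langle\Ai,\Ai'\rangle_{I_\pm}
-\frac{9\varepsilon}4\|\Ai\|_{I_-}^2\|\Ai\|_{I_+}^2+\OO(\varepsilon^{3/2}L^6).
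\end{equation}
In particular $P(I)=F(I_-)F(I_+)\big(1+\OO(L^4\tau^{-4/3})\big)$.
\end{theorem}

\begin{proof}
Put $\eta=\varepsilon^{1/2}L^2$, which is small when $c_0$ is small.

\medskip\noindent\textbf{The kernel near the edges.}
Apply Section \ref{secunif} with $a=b=0$, so that $Y=\1$, $\tilde s=\infty$ and
$(3N)^{-2/3}=9\varepsilon$. The matrix $\mathcal E=\1+\OO(\varepsilon^{3/2})$ is then analytic in the
disks, and $\mathcal E(-z)=D\mathcal E(z)D$ by uniqueness. For $z$ in the left disk put
\[
\mathsf f=\mathcal E\,\big(\va\Ai(\zeta)-\vb\Ai'(\zeta)\big),\qquad
\mathsf h^\T=\tfrac16\big(\va\Ai(\zeta)+\vb\Ai'(\zeta)\big)^\T\sH\,\mathcal E^{-1}.
\]
Insert $\Psi T=C_*\mathcal E\mathcal P\e^{N\mathbf g}$ in \eqref{KPsi}. Up to conjugation by a
positive function, the kernel in the variable $z$ is
\[
K(z,z')=K(-z,-z')=\frac{\mathsf h(z')^\T\mathsf f(z)}{z-z'},\qquad
K(-z,z')=K(z,-z')=\frac{\mathsf h(z')^\T D\,\mathsf f(z)}{z+z'} .
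\]
By \eqref{orth} we have $\va^\T\sH\va=\vb^\T\sH\vb=0$ and $\va^\T\sH\vb=6$ at equal points.
Moreover $\va=\OO(\varepsilon^{-1/4})$, $\vb=\OO(\varepsilon^{1/4})$, and $z=-2+27\varepsilon\zeta+\cdots$ is a
fixed analytic function of $\varepsilon\zeta$.

Now pass unitarily to the variable $\zeta$ at both edges. The kernel becomes
$K_\Ai\oplus K_\Ai+V$, and each of the four blocks of $V$ has the form
\begin{equation}\label{V}
\sum_{i,j=0}^1k_{ij}(\zeta,\tilde\zeta)\Ai^{(i)}(\zeta)\Ai^{(j)}(\tilde\zeta),\qquad
k_{ij}=\OO(\varepsilon^{(1+i+j)/2}),
\end{equation}
with $k_{ij}$ analytic for $|\zeta|,|\tilde\zeta|\le c/\varepsilon$. Replacing $\mathcal E$ by $\1$
changes each $k_{ij}$ by at most $C\varepsilon^{3/2}$ times its bound. After this replacement
we have three facts.

(a) In the diagonal blocks $k_{00}$ is antisymmetric, because $\va(z')^\T\sH\va(z)$ is
symmetric.

(b) In the off-diagonal blocks, \eqref{a0} gives
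$k_{00}(0,0)=-\frac{27\varepsilon}{24}(\va^\T\sH D\va)(-2)=\frac32\varepsilon^{1/2}$.

(c) In the diagonal blocks $k_{01}(0,0)=k_{10}(0,0)=-\varepsilon/8$. To see this, note first
that the change of variable alters the Cauchy kernel by an analytic antisymmetric
function, which vanishes at the origin. So both values equal
$27\varepsilon\cdot\frac16\vb^\T\sH\,\partial_z\va$ at $z=-2$. Next,
\[
M_3(z')^\T\sH M_1(z)=\frac{z-z'}{(w_1(z)-w_3(z'))\varsigma_1(z)\varsigma_3(z')} .
\]
Using \eqref{zetarho} and the formulas for $d$ and $\varsigma_1\varsigma_3$ in the proof of
Proposition \ref{deriv}, we get
\[
\frac{\vb^\T\sH\,\partial_z\va}6=\frac{\partial_z\zeta}{4\zeta}-\frac i{3d\,\varsigma_1\varsigma_3}
=\Big(\frac1{4(z+2)}+\frac1{432}\Big)-\Big(\frac1{4(z+2)}+\frac1{144}\Big)+\OO(z+2).
\]
The limit is $-1/216$, which proves (c).

\medskip\noindent\textbf{Truncation.}
Let $\zeta_0=\eta/\varepsilon$, so that $\zeta_0\ge L^4$ and $\zeta_0^{3/2}\asymp\tau L^3$. Remove from
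$I_\pm$ all points beyond $\zeta_0$. By \eqref{V} and Appendix \ref{app}, the expected number
of points in the removed part is $\OO(\e^{-c\tau L^3})$, for both processes. This bounds
the changes in $P(I)$ and $F(I_\pm)$. On the other hand,
$\|\mathcal R_{I_\pm}\|\le1/F(I_\pm)\le1/F_2(-L)\le\e^{CL^3}$. So the ratio and the scalar products
in \eqref{setsf} change by $\OO(\e^{-c\tau})$. We may thus assume $I_\pm\subset[-L,\zeta_0]$.

\medskip\noindent\textbf{Final step.}
With $\mathcal R=\mathcal R_{I_-}\oplus\mathcal R_{I_+}$, the ratio in \eqref{setsf} is
$\det(\Id-V\mathcal R)$. On $\mathcal H_{I_-}\oplus\mathcal H_{I_+}$, the trace norm of
$(f\otimes g)\mathcal R$ is the product of the norms of $f$ and $g$.

Expand each $k_{ij}$ in its Taylor series. By Cauchy's estimates and Lemma \ref{norms}, a
monomial of degree $n$ contributes an operator of trace norm $\OO(\eta^{1+i+j}(C\eta)^n)$.
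Hence the series converges, $V\mathcal R$ has trace norm $\OO(\eta)$, and
\[
\ln\det(\Id-V\mathcal R)=-\Tr V\mathcal R-\tfrac12\Tr(V\mathcal R)^2+\OO(\eta^3).
\]
The first trace involves only the diagonal blocks. Their antisymmetric part drops out,
since $\mathcal R$ is symmetric. By (a) and (c), this trace is
$-\frac\varepsilon4\sum_\pm\langle\Ai,\Ai'\rangle_{I_\pm}+\OO(\eta^3)$. In the second trace only the
values $k_{00}(0,0)$ matter. By (a) and (b), it is
$\frac92\varepsilon\|\Ai\|_{I_-}^2\|\Ai\|_{I_+}^2+\OO(\eta^3)$. This proves \eqref{setsf}. The last
assertion follows from Lemma \ref{norms}.
\end{proof}

\begin{cor}
\begin{enumerate}
\item For finite unions of intervals whose endpoints are fixed in the scaling
\eqref{rhosigma}, the factorization of \cite[Thm.~5.2]{BC} holds with relative error
$\OO(\tau^{-4/3})$.
\item The expansion \eqref{first} holds locally uniformly in $\rho,\sigma$.
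\item One has $P(I)\sim F(I_-)F(I_+)$ uniformly over all $I$ with $I_\pm\subset[-L,\infty)$ if
and only if $L=o(\tau^{1/3})$.
\end{enumerate}
\end{cor}

\begin{proof}
The endpoint $\zeta(0)\asymp1/\varepsilon$ may be replaced by $+\infty$, as in the truncation
step. The function $F$ is smooth in the other endpoints. So the first two statements
follow from \eqref{setsf}, \eqref{zetarho} and \eqref{TWid}.

In the third statement, sufficiency is part of Theorem \ref{sets}. For necessity, take
$I_\pm=[-L_1,\zeta(0)]$ with $L_1=c_1\tau^{1/3}$ and $c_1$ small. By \eqref{tail} and
\eqref{TWid}, the right side of \eqref{setsf} is $-\frac18\eta^2(1+o(1))+\OO(\eta^3)$, where
$\eta=\varepsilon^{1/2}L_1^2$ is a small constant. This does not tend to zero.
\end{proof}

\appendix
\section{Behavior of $K_P$ inside the gap}\label{app}

Fix $\delta>0$ and let $|x|\le(2-\delta)(\tau/3)^{3/2}$. Then $\Theta_x$ has three real critical
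points $\mu_-<\lambda_0<\mu_+$, at mutual distances at least $c\sqrt\tau$, and
$\Theta_x(\lambda_0)-\Theta_x(\mu_\pm)\ge c\tau^2$.

In \eqref{KP}, move the $\lambda$-contour to the line $\lambda_0+it$, $t\in\R$. On it,
$\Re\Theta_x\ge\Theta_x(\lambda_0)+t^4/4$. Move $\gamma_R$ and $\gamma_L$ to the rays
$\mu_++t\e^{\pm i\pi/4}$ and $\mu_--t\e^{\pm i\pi/4}$, $t\ge0$. On them,
$\Re\Theta_x\le\Theta_x(\mu_\pm)-t^4/4$. It follows that $K_P(x,x)=\OO(\e^{-c\tau^2})$ uniformly.
In particular, for fixed $a,b$ and $\tau\to\infty$,
\[
0\le1-P(a,b)\le\int_a^bK_P(x,x)\,dx\longrightarrow0 .
\]

\end{document}
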